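\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[The mass and surgery]{About the mass and surgery: a short proof of a theorem of Hermann and Humbert}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed simply connected non-spin manifold of dimension $n\geq 5$. Hermann and Humbert showed that if the mass of the Yamabe operator is never negative on $M$, then it is never negative on any closed manifold of dimension $n$. We give a short proof of this theorem. Instead of estimating Green functions along degenerating metrics, we carry one strict supersolution through each surgery. We also give short proofs of their surgery formula and of their variational characterization of the mass.
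\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Consider a closed Riemannian manifold $(M,g)$ of dimension $n\geq 3$ and its Yamabe operator
\[
L_g:=\Delta_g+c\,\scal_g,\qquad c:=\frac{n-2}{4(n-1)}.
\]
Suppose that $L_g$ is positive and that $g$ is flat near a point $p$. With $r$ the distance to $p$ and $\omega_{n-1}$ the volume of the unit sphere $S^{n-1}$, the Green function of $L_g$ at $p$ satisfies
\[
G=\Gamma+m(M,g)+o(1)\quad\text{as }r\to0,\qquad
\Gamma:=\frac{1}{(n-2)\omega_{n-1}r^{n-2}}.
\]
The number $m(M,g)$ is the \emph{mass} at $p$. Following Hermann and Humbert \cite{HH}, we say that $M$ \emph{satisfies PMT} if $m(M,g)\geq0$ for all such $g$ and $p$.

The sign of the mass is the key point in Schoen's solution of the Yamabe problem \cite{Schoen,LP}. The classical positive mass theorems are due to Schoen and Yau in low dimensions, starting with \cite{SYmass}, and to Witten for spin manifolds \cite{Witten}. Hermann and Humbert reduced the general case to one manifold in each dimension.

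\begin{theorem}[{\cite[Theorem 1.2]{HH}}]\label{main}
Let $n\geq5$. If one closed simply connected non-spin $n$-manifold satisfies PMT, then so does every closed $n$-manifold.
\end{theorem}

Their proof rests on two other results of \cite{HH}: a variational characterization of the mass, and a formula showing that the mass is almost unchanged by surgery of codimension at least $3$. The hard part is to bound the mass from above after the surgery. For this they estimate the Green functions of a degenerating family of metrics, using the bound for the Yamabe constant and the $L^2$-estimates on $WS$-bundles of Ammann, Dahl and Humbert \cite{ADH}, together with a blow-up analysis. Their later derivation of Theorem \ref{main} in \cite{HH2} uses the same surgery formula.

Recently the positive mass theorem was proved up to dimension $19$ by Bi, Hao, He, Shi and Zhu \cite{BHHSZ} and in all dimensions by Brendle and Wang \cite{BW}, after earlier approaches by Lohkamp \cite{Lohkamp} and by Schoen and Yau \cite{SYsing}. This gives the conclusion of Theorem \ref{main} unconditionally, but it requires the theory of singular minimizing hypersurfaces. We use no positive mass theorem here.

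Our proof needs no estimate for the Green function after the surgery. Let $v:=L_g^{-1}(1)$. For $\ep>0$ the function $w:=G+\ep v$ has the same pole as $G$ and almost the same constant term, and away from $p$ it satisfies
\[
w>0,\qquad L_gw>0.
\]
These two pointwise inequalities can be kept through a surgery without changing $g$ or $w$ near $p$. On the new manifold they imply at once that the Yamabe operator is positive and that the mass is at most the constant term of $w$.

The ingredients are classical. Making the scalar curvature strictly positive at a small cost in mass is a device from \cite{SYmass}. That the two inequalities survive a surgery is a form of the surgery theorem of Gromov and Lawson \cite{GL} and Schoen and Yau \cite{SYsurg}, and we include a short proof. The passage from surgery to Theorem \ref{main} by cobordism is the strategy of \cite{HH}, which we shorten. Apart from textbook elliptic theory and differential topology, we quote only the following result.

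\begin{theorem}[Gromov--Lawson {\cite[Corollary C]{GL}}]\label{GLC}
Every closed simply connected non-spin manifold of dimension at least $5$ carries a metric of positive scalar curvature.
\end{theorem}

This is the fact that makes the hypothesis of Theorem \ref{main} non-vacuous, and the argument of \cite{HH} needs it as well.

\medskip
\noindent The plan of the paper is the following.
\begin{itemize}
\item Section \ref{prelim} fixes the notation and shows that a supersolution bounds the mass.
\item Section \ref{variational} proves the variational characterization by completing a square. It is not needed for Theorem \ref{main}.
\item Section \ref{surgery} proves the surgery formula.
\item Section \ref{application} deduces Theorem \ref{main}.
\end{itemize}

\section{Preliminaries}\label{prelim}

\subsection{Notation}
Manifolds are smooth and may be disconnected; simply connected ones are connected. The Laplacian has non-negative spectrum, and an operator is \emph{positive} if all its eigenvalues are. For $L_g$ this is equivalent to the positivity of the Yamabe constant. We write $\xi^q$ for the Euclidean metric on $\mR^q$ and $\sigma^{q-1}$ for the metric of the unit sphere $S^{q-1}$. We fix a smooth function $\chi\colon\mR\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$.

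\subsection{The Green function}
We recall some standard facts. Let $(M,g)$ be closed, $f\in C^\infty(M)$ and $P_f:=\Delta_g+f$. On each component of $M$ the first eigenvalue of $P_f$ has a positive eigenfunction, and no other eigenvalue does. If $P_f$ is positive, then it is invertible on $C^\infty(M)$, and for each $p$ there is a unique $G_f\in L^1(M)\cap C^\infty(M\setminus\{p\})$ with
\begin{equation}\label{green}
\int_M G_f\,P_fu\,dv^g=u(p)\qquad\text{for all }u\in C^\infty(M).
\end{equation}
It is positive on the component of $p$ and zero on the others. In particular $P_f^{-1}(1)>0$ everywhere. If $g$ is flat and $f=0$ near $p$, then $\Delta_g\Gamma=\delta_p$ near $p$, so $G_f-\Gamma$ extends smoothly over $p$. Its value at $p$ is the mass $m_f$ of $P_f$.

\subsection{Supersolutions}
We call $(g,w)$ a \emph{positive pair} on a set if $w$ is smooth and satisfies $w>0$ and $L_gw>0$ there.

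\begin{lemma}\label{comparison}
Let $(M,g)$ be closed and flat near $p$. Suppose that $(g,w)$ is a positive pair on $M\setminus\{p\}$ and that $w-\Gamma$ extends smoothly over $p$ with value $A$. Then $L_g$ is positive and $m(M,g)\leq A$.
\end{lemma}

\begin{proof}
As distributions, $L_gw=\delta_p+\psi$, where $\psi\in C^\infty(M)$ is positive away from $p$. Let $u\geq0$, $u\not\equiv0$, be an eigenfunction for the lowest eigenvalue $\lambda$ of $L_g$. Then
\[
\lambda\int_M wu\,dv^g=u(p)+\int_M\psi u\,dv^g>0,
\]
so $\lambda>0$. Hence the Green function $G$ exists, $w-G$ is smooth on $M$, and $L_g(w-G)=\psi$. By \eqref{green} we get $A-m(M,g)=\int_MG\psi\,dv^g\geq0$.
\end{proof}

\section{The variational characterization of the mass}\label{variational}

Let $P_f$ be positive, with $g$ flat and $f=0$ on a small neighborhood $U$ of $p$. Let $\eta$ be a smooth function supported in $U$ such that $\eta r^{2-n}=\Gamma$ near $p$. The function $F_\eta:=\Delta_g(\eta r^{2-n})$ on $M\setminus\{p\}$ vanishes near $p$, and we extend it by zero. For $u\in C^\infty(M)$ put
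\begin{align*}
Q(u)&:=\int_MuP_fu\,dv^g=\int_M(|du|^2+fu^2)\,dv^g,\\
I_f(u)&:=\int_{M\setminus\{p\}}(\eta r^{2-n}+u)P_f(\eta r^{2-n}+u)\,dv^g,\\
J_f(u)&:=\int_M\eta r^{2-n}F_\eta\,dv^g+2\int_MuF_\eta\,dv^g+Q(u).
\end{align*}
The function $u_0:=G_f-\eta r^{2-n}$ is smooth on $M$, with $u_0(p)=m_f$ and $P_fu_0=-F_\eta$.

\begin{theorem}[{\cite[Theorem 3.1]{HH}}]\label{thm_var}
With $u$ ranging over $C^\infty(M)$,
\[
\inf_{u(p)=0}I_f(u)=\inf_u J_f(u)=J_f(u_0)=-m_f.
\]
\end{theorem}

\begin{proof}
Since $P_fu_0=-F_\eta$, completing the square and using \eqref{green} gives
\begin{equation}\label{square}
J_f(u)=\int_MG_fF_\eta\,dv^g+Q(u-u_0)=-m_f+Q(u-u_0).
\end{equation}
As $Q\geq0$, this proves the last two equalities. Since $P_fG_f=0$ away from $p$, formula \eqref{green} also gives
\[
I_f(u)=\int_M(G_f+u-u_0)P_f(u-u_0)\,dv^g=u(p)-m_f+Q(u-u_0).
\]
Thus $I_f(u)\geq-m_f$ if $u(p)=0$. The functions $u_s:=u_0-m_f(1-\chi(r/s))$ vanish at $p$, and $Q(u_s-u_0)=O(s^{n-2})$ as $s\to0$. Hence $I_f(u_s)\to-m_f$.
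\end{proof}

\section{The mass under surgery}\label{surgery}

\subsection{The result}
Let $(M,g)$ be closed of dimension $n\geq3$ and flat near $p$. Let $N$ be obtained from $M$ by surgery on a framed $k$-sphere $S\subset M\setminus\{p\}$ of codimension $q:=n-k\geq3$, and let $\rho$ be the distance to $S$.

After a homotopy, the framing is orthonormal. For small $R>0$ with $R<\rho(p)$, the normal exponential map then identifies $\{\rho<R\}$ with $S\times\{x\in\mR^q:|x|<R\}$, in such a way that $\rho=|x|$. The manifold $N$ arises by removing an arbitrarily thin tube around $S$ and gluing in $D^{k+1}\times S^{q-1}$. So for any $\theta>0$ we can regard $\{\rho\geq\theta\}$ as a subset of $N$.

\begin{theorem}[{cf.\ \cite[Theorem 7.1]{HH}}]\label{thm_surgery}
Suppose that $L_g$ is positive. For each $\theta\in(0,R/2)$ there is a metric $g_\theta$ on $N$, equal to $g$ on $\{\rho\geq\theta\}$, such that $L_{g_\theta}$ is positive and
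\[
m(M,g)-C\theta^{q-2}\leq m(N,g_\theta)\leq m(M,g)+\theta,
\]
where $C$ does not depend on $\theta$. In particular $m(N,g_\theta)\to m(M,g)$ as $\theta\to0$.
\end{theorem}

Only the upper bound is used for Theorem \ref{main}.

\subsection{Surgery on positive pairs}

\begin{proposition}\label{pairs}
Let $(g,w)$ be a positive pair on $M\setminus\{p\}$ and let $\theta\in(0,R)$. Then there are a metric $g'$ on $N$ and a function $w'$ such that $(g',w')$ is a positive pair on $N\setminus\{p\}$ which equals $(g,w)$ on $\{\rho\geq\theta\}$.
\end{proposition}

A pair with $w>0$ is positive exactly when $w^{4/(n-2)}g$ has positive scalar curvature. The proposition is therefore the local form of the surgery theorem of \cite{GL,SYsurg}, and a reader who knows that form can go on to Section \ref{proof_surgery}. In the proof below, the use of a conformal factor singular along $S$ goes back to \cite{SYsurg}, and the slowly varying neck is similar to the one in \cite{ADH}.

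\begin{proof}
Let $h$ be the metric induced on $S$, and put $g_0:=h+\xi^q$ and $a:=\frac{q-2}{2}>0$.

\medskip
\noindent\textbf{Step 1:} There is a positive pair on $M\setminus(S\cup\{p\})$ which equals $(g,w)$ on $\{\rho\geq\theta\}$ and $(g_0,\ep\rho^{-a})$ on $\{0<\rho\leq\delta\}$, for some $\ep,\delta>0$.

\medskip
For $0<2\delta<\theta$ put $\chi_\delta:=\chi(\rho/\delta)$, and let $\hat g_\delta$ be the metric $g_0+\chi_\delta(g-g_0)$, extended by $g$ outside the tube. The smooth tensor $g-g_0$ vanishes along $S$. Hence, in finitely many fixed product charts, the derivatives of $\hat g_\delta-g_0$ of order $j=0,1,2$ are $O(\rho^{1-j})$, uniformly in $\delta$. The coefficients of order $2$, $1$, $0$ of the operator $L_{\hat g_\delta}-\Delta_{g_0}$ are therefore $O(\rho)$, $O(1)$, $O(\rho^{-1})$ respectively. Since $\Delta_{g_0}\rho^{-a}=a^2\rho^{-a-2}$, there is $\rho_0\in(0,\theta)$, independent of $\delta$, such that
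\begin{equation}\label{barrier}
L_{\hat g_\delta}\rho^{-a}=\big(a^2+O(\rho)\big)\rho^{-a-2}\geq\tfrac12a^2\rho^{-a-2}\qquad\text{for }0<\rho\leq\rho_0.
\end{equation}

Choose a smooth function $b\geq0$ on $M\setminus S$ with $b=\rho^{-a}$ for $\rho\leq\rho_0$ and $b=0$ for $\rho\geq\theta$. Fix $\ep>0$ so small that $L_g(w+\ep b)>0$ on the compact set $\{\rho_0\leq\rho\leq\theta\}$. For $2\delta<\rho_0$ consider the pair
\[
(\hat g_\delta,\ \chi_\delta w+\ep b).
\]
It is positive where $\rho\geq\rho_0$. Where $\rho\leq\rho_0$, the term $\ep L_{\hat g_\delta}b$ is positive by \eqref{barrier}. The other term $L_{\hat g_\delta}(\chi_\delta w)$ is zero for $\rho\leq\delta$ and positive for $\rho\geq2\delta$. For $\delta\leq\rho\leq2\delta$ it is $O(\delta^{-2})$, whereas $\ep L_{\hat g_\delta}b\geq\frac12\ep a^2(2\delta)^{-a-2}$. So the pair is positive if $\delta$ is small.

\medskip
\noindent\textbf{Step 2:} We make the end at $S$ cylindrical and close it up.

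\medskip
Put $t:=\ln\rho$. On $\{0<\rho\leq\delta\}=S\times(-\infty,\ln\delta]\times S^{q-1}$ consider the pairs
\[
\gamma:=h+e^{2\varphi(t)}(dt^2+\sigma^{q-1}),\qquad u:=\ep e^{-a\varphi(t)}.
\]
The choice $\varphi(t)=t$ gives $(g_0,\ep\rho^{-a})$. In general we have
\begin{align*}
\Delta_\gamma u&=-e^{-2\varphi}\big(u''+(q-2)\varphi'u'\big)=e^{-2\varphi}\big(a^2\varphi'^2+a\varphi''\big)u,\\
\scal_\gamma&=\scal_h+(q-1)e^{-2\varphi}\big((q-2)(1-\varphi'^2)-2\varphi''\big),
\end{align*}
and thus
\begin{equation}\label{neck}
\begin{split}
e^{2\varphi}\,\frac{L_\gamma u}{u}={}&a^2\varphi'^2+c(q-1)(q-2)(1-\varphi'^2)\\
&+\big(a-2c(q-1)\big)\varphi''+c\,e^{2\varphi}\scal_h.
\end{split}
\end{equation}
Given $T<\ln\delta$ and $\ell>0$, define $\varphi$ by $\varphi(T)=T$ and $\varphi'(t)=\chi(2+(t-T)/\ell)$. For $t\geq T$ we have $\varphi(t)=t$, so the pair from Step 1 is unchanged there. For $t\leq T$ we have $0\leq\varphi'\leq1$, $\varphi''=O(1/\ell)$ and $\varphi\leq T$. The first line on the right of \eqref{neck} is then at least $\min\{a^2,c(q-1)(q-2)\}>0$, and the second is $O(1/\ell+e^{2T})$. Hence $(\gamma,u)$ is positive if $\ell$ and $-T$ are large.

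For $t\leq T-\ell$ the function $e^\varphi$ is a constant $\beta\leq e^T$. There $u$ is constant and $\gamma=h+d\tau^2+\beta^2\sigma^{q-1}$ with $\tau:=\beta t$. Let $H$ be a metric on $D^{k+1}$, chosen independently of $T$ and $\ell$, which is the product $h+d\tau^2$ near the boundary. Remove $\{t<T-\ell\}$, glue in
\[
\big(D^{k+1}\times S^{q-1},\ H+\beta^2\sigma^{q-1}\big),
\]
and extend $u$ as a constant. The new piece has scalar curvature $\scal_H+(q-1)(q-2)\beta^{-2}$, which is positive if $-T$ is large. This gives the required pair on $N\setminus\{p\}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_surgery}}\label{proof_surgery}
Let $G$ be the Green function of $L_g$ at $p$, let $v:=L_g^{-1}(1)>0$, and put
\[
w:=G+\frac{\theta}{v(p)}\,v.
\]
Then $(g,w)$ is a positive pair on $M\setminus\{p\}$, and $w-\Gamma$ extends smoothly over $p$ with value $m(M,g)+\theta$. Proposition \ref{pairs} gives a metric $g_\theta$ on $N$ and a positive pair $(g_\theta,w_\theta)$ on $N\setminus\{p\}$ which equals $(g,w)$ on $\{\rho\geq\theta\}$, in particular near $p$. By Lemma \ref{comparison}, the operator $L_{g_\theta}$ is positive and $m(N,g_\theta)\leq m(M,g)+\theta$.

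For the lower bound we cut off the minimizer, as in \cite[Section 6.4]{HH}. Take $\eta$ supported in $\{\rho>R\}$, and let $J_g$ and $J_{g_\theta}$ be the functionals of Section \ref{variational} for $L_g$ and $L_{g_\theta}$. With $u_0=G-\eta r^{2-n}$, the function $u:=\chi(\rho/\theta)u_0$ is supported in $\{\rho\geq\theta\}$ and so extends by zero to $N$. Applying \eqref{square} on $N$ and on $M$, we get
\[
-m(N,g_\theta)\leq J_{g_\theta}(u)=J_g(u)=-m(M,g)+Q(u-u_0).
\]
The function $u-u_0$ is uniformly bounded, its gradient is $O(\theta^{-1})$, and its support has volume $O(\theta^q)$. Hence $Q(u-u_0)=O(\theta^{q-2})$. \qed

\section{Application to the positive mass theorem}\label{application}

The next lemma is contained in the proof of Theorem C in \cite{GL}. We prove it directly, without Smale's cancellation theory. The argument with framings in Step 2 is familiar from dimension four, see \cite[Section 5.2]{GS}.

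\begin{lemma}\label{cobordism}
Let $W$ be a compact connected orientable manifold with boundary $M\amalg X$, where $X\neq\emptyset$ and $M$ is simply connected, non-spin and of dimension $n\geq5$. Then finitely many surgeries of codimension at least $3$ turn $X$ into $M$.
\end{lemma}

\begin{proof}
\textbf{Step 1:} Such surgeries turn $X$ into a manifold $M'$ which is obtained from $M$ by surgery on disjoint framed circles.

\medskip
As $W$ is connected and both ends are non-empty, it is built from $M\times[0,1]$ by attaching handles of indices $1,\dots,n$ in increasing order \cite[Sections 4 and 8]{Milnor}. Let $M_j$ be the upper boundary once the handles of index at most $j$ are attached. Read backwards, a handle of index $j$ is a surgery of codimension $j$. So surgeries of codimension at least $3$ turn $X=M_n$ into $M_2$.

Since $W$ is orientable, $M_1$ is the connected sum of $M$ with copies of $S^1\times S^{n-1}$. Surgery on one circle $S^1\times\{\mathrm{pt}\}$ in each copy turns $M_1$ back into $M$. Surgery on a second family of circles, the attaching circles of the $2$-handles, turns $M_1$ into $M_2$. By general position we may take the two families disjoint. Let $M'$ be the result of surgery on both. Then $M'$ is obtained from $M_2$ by surgery on the first family, which has codimension $n-1\geq3$, and from $M$ by surgery on the second.

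\medskip
\noindent\textbf{Step 2:} The manifold $M'$ is the connected sum of $M$ with copies of $S^2\times S^{n-2}$.

\medskip
Let $C_1,\dots,C_l\subset M$ be the framed circles. Each $C_i$ bounds a disc $D_i$. As $n\geq5$, general position makes the discs embedded and pairwise disjoint, in any prescribed homotopy classes relative to their boundaries. The disc $D_i$ defines a framing of $C_i$, given by the normal of $C_i$ in $D_i$ and a trivialization of the normal bundle of $D_i$. Up to homotopy and reflection $C_i$ has exactly two framings, because $\pi_1(SO(n-1))=\mZ/2$. Two discs define the same one if and only if $w_2(M)$ vanishes on the $2$-sphere which they form.

Since $M$ is simply connected and not spin, $w_2(M)$ is a non-zero element of $H^2(M;\mZ/2)=\mathrm{Hom}(\pi_2(M),\mZ/2)$. After adding to $D_i$, if necessary, a sphere on which $w_2(M)\neq0$, we may therefore assume that $D_i$ defines the given framing of $C_i$. The surgery on $C_i$ is then the standard one inside a ball around $D_i$, and it produces a summand $S^2\times S^{n-2}$.

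\medskip
Finally, surgery on $S^2\times\{\mathrm{pt}\}$ removes such a summand, and it has codimension $n-2\geq3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M$ be closed, simply connected, non-spin and of dimension $n\geq5$. Suppose that some closed $n$-manifold $N$, which we may take connected, has a metric $g$ which is flat near $p$, with $L_g$ positive and $m(N,g)<0$. We show that $M$ does not satisfy PMT.

Let $E$ be the unit disc bundle of the line bundle $\Lambda^nTN$. It is a compact connected manifold, and it is orientable because $w_1(TN\oplus\Lambda^nTN)=0$. Its boundary is the orientation covering $\pi\colon\tilde N\to N$, which consists of two copies of $N$ if $N$ is orientable. The Yamabe operator of $\pi^*g$ is positive, since a positive first eigenfunction of $L_g$ lifts to a positive eigenfunction. Let $G_1$, $G_2$ be its Green functions at the two points $p_1$, $p_2$ over $p$. The Green function of $L_g$ at $p$ lifts to $G_1+G_2$, so the mass at $p_1$ is
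\[
m(\tilde N,\pi^*g)=m(N,g)-G_2(p_1)<0.
\]

Put $X:=\tilde N\amalg M$, where $M$ carries a metric of positive scalar curvature given by Theorem \ref{GLC}. The Yamabe operator of $X$ is positive, and its mass at $p_1$ is the same negative number. The interior connected sum
\[
W:=E\,\#\,(M\times[0,1])
\]
is connected and orientable, with boundary $M\amalg X$. By Lemma \ref{cobordism}, finitely many surgeries of codimension at least $3$ turn $X$ into $M$. At each of them we move the surgery sphere off $p_1$ by an isotopy and apply Theorem \ref{thm_surgery} with $\theta$ so small that the mass stays negative. We end with a metric on $M$ which is flat near a point, has positive Yamabe operator, and has negative mass at that point.
\end{proof}

\end{document}
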